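# Short Proofs for Persuasive Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

We give simpler proofs of the two headline results of Bon et al. (2026): probabilistic differential privacy is an instance of persuasive privacy, and the noiseless empirical average satisfies a persuasive privacy guarantee. Both proofs use Bayes' rule to replace a prediction of the data by a prediction of the release. The first result then reduces to an inclusion of events and one limit. The second reduces to a comparison of two variances, with no calculation of the posterior. Hypotheses and constants are unchanged, and we show that the constant for the average is optimal.

## 1 Introduction

A privacy guarantee must convince people who did not design it, so there is value in proofs that can be checked quickly. Bon et al. (2026) introduced *persuasive privacy* (PP), in which a Sender releases a statistic and limits how far it improves a Bayesian Receiver's prediction of the data. They claim two things for this framework: it contains pure and probabilistic differential privacy (their Proposition 6), and it can certify deterministic mechanisms, of which the empirical average is the leading example (their Proposition 7). As their paper does not single out one main theorem, we prove both results in full.

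Both results concern logarithmic scores. For such scores, what the release tells Receiver about the data equals what the data would have told Receiver about the release. The latter is easier to bound.

For differential privacy the original proof is already short, and our saving is modest. We remove its convexity argument and its exchange of an infimum with a probability. For the average the saving is substantial. We remove the degenerate $n$-dimensional posterior, its marginal moments and the algebra needed to combine them. Our proofs use no result of Bon et al. (2026).

### 1.1 Related Work

The definitions below and the statements of Propositions 1 and 2 are due to Bon et al. (2026), whose proofs are the only earlier ones we know for these statements. We compare the arguments in Sections 3 and 4.

Characterising differential privacy (DP) by posterior-to-prior ratios goes back to Dwork et al. (2006). Closest to Proposition 1 is Kazan et al. (2025, Theorem 3.3), which gives such a characterisation for a two-sided version of probabilistic DP under membership inference. Our starting formula (3) is a rearrangement of their Theorem 3.1 and also appears in Bon et al. (2026). Sørensen et al. (2026) give related bounds for datasets of fixed size.

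The symmetry we use is classical. It underlies the Savage–Dickey ratio (Dickey, 1971; Marin & Robert, 2010), and is the symmetry of the information density in its two arguments. In privacy it is standard in work on pointwise maximal leakage (Saeidian et al., 2022; 2023), including for Gaussian models (Liu et al., 2025). Our contribution is to apply it to the marginal Dawid–Sebastiani score, where it does most of the work. The eigenvalue estimate that finishes that proof is the one used by Bon et al. (2026), read here as a bound on a regression residual.

### 1.2 Notation

A mechanism $M$ is a Markov kernel from a universe of datasets $\mathsf X$ to an output space. When the dataset is $x$, the release is $T\sim M(x,\cdot)$ and probabilities are written $\mathbb P_x$. Receiver's data-prior is $Q$ and their data-posterior is $Q_T$. A score $S(P,x)$ is the loss incurred by the belief $P$ when the truth is $x$. We write $f$ for joint, marginal and conditional densities under Receiver's model, distinguishing them by their arguments.

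## 2 Privacy as Prediction

The *relative privacy score* is Receiver's improvement,
$$\Delta_S(Q,T,x)=S(Q,x)-S(Q_T,x).$$

**Definition 1 (Persuasive Privacy).** Given a set of scores $\mathcal S$ and classes of data-priors $\mathcal Q_x$, a mechanism is $(\mathcal S,\mathcal Q_x,\kappa,\delta)$-PP if
$$\mathbb P_x[\Delta_S(Q,T,x)>\kappa]\le\delta\qquad\text{for all } S\in\mathcal S,\ x\in\mathsf X,\ Q\in\mathcal Q_x. \tag{1}$$

We keep the conventions of Bon et al. (2026). If a discrete data-prior gives no mass to $x$, neither does its data-posterior, and the resulting difference $\infty-\infty$ of logarithmic scores is taken to be zero. Gaussian data-priors are updated by the usual Gaussian conditional distribution, which is defined for every value of the release.

Let $U$ be the part of the data being scored, and suppose $(U,T)$ has a joint density. Wherever the two marginal densities are positive,
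$$\frac{f(u\mid t)}{f(u)}=\frac{f(u,t)}{f(u)f(t)}=\frac{f(t\mid u)}{f(t)}. \tag{2}$$
A logarithmic score measures the left-hand side. We will bound the right-hand side, taking $U$ to be the whole dataset in Section 3 and a single record in Section 4.

## 3 Differential Privacy

Fix $\varepsilon\ge0$ and a symmetric neighbour relation $\sim$ on $\mathsf X$. For neighbours $x\sim x'$, let $m(x,\cdot)$ and $m(x',\cdot)$ be densities of $M(x,\cdot)$ and $M(x',\cdot)$ with respect to a common measure, such as their sum.

**Definition 2 (Probabilistic Differential Privacy).** A mechanism is $(\varepsilon,\delta)$-PDP if
$$\mathbb P_x[m(x,T)>e^{\varepsilon}m(x',T)]\le\delta\qquad\text{for all }x\sim x'.$$

When $\delta=0$, this says that $m(x,\cdot)\le e^\varepsilon m(x',\cdot)$ almost everywhere, which is pure $\varepsilon$-DP.

Let $L(Q,x)=-\log Q(\{x\})$. Let $\mathcal H$ consist of the data-priors $w\delta_z+(1-w)\delta_{z'}$, where $z$ and $z'$ are distinct neighbours and $0<w<1$.

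**Proposition 1** (Bon et al., 2026, Proposition 6). *The $(\varepsilon,\delta)$-PDP mechanisms are exactly the $(L,\mathcal H,\varepsilon,\delta)$-PP mechanisms.*

Proofs are collected in Appendix A. The idea here is that PDP asks a likelihood ratio to be at least $e^{-\varepsilon}$, whilst PP asks the same of every weighted average of that ratio with $1$. Averaging with $1$ cannot create a violation, and every violation survives once the weight on $1$ is small enough.

The original proof instead maximises the logarithmic score over $w$ by convexity, and moves the infimum over $w$ inside the probability. That exchange is valid, but one of its two directions needs a limiting argument which is left implicit. We find that the limit and one inclusion suffice on their own.

*Remark.* Arbitrarily small weights are necessary. Let $\varepsilon>0$, $\delta\le1/2$ and $w_0\in(0,1)$. Consider randomised response on one bit, with odds $e^{\varepsilon'}$ of reporting the truth, where $\varepsilon'>\varepsilon$. This mechanism is not $(\varepsilon,\delta)$-PDP. However, for $\varepsilon'$ close to $\varepsilon$ we have $w_0+(1-w_0)e^{-\varepsilon'}\ge e^{-\varepsilon}$. By (3) below, it then satisfies (1) with $\kappa=\varepsilon$ for every data-prior giving mass at least $w_0$ to the truth.

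*Remark.* Symmetry of $\sim$ is implicit in the original statement, since $\mathcal H$ ignores the order of a pair. For a general relation, our proof gives the equivalence with PDP for the symmetrised relation.

## 4 Privacy for Deterministic Mechanisms

We now take $\mathsf X=\mathbb R^n$ with $n\ge2$, and let Sender release $\bar x=\frac1n\sum_jx_j$ without noise.

### 4.1 Private Empirical Average

Each record is assessed by the score of Dawid & Sebastiani (1999).

**Definition 3 (Marginal Dawid–Sebastiani Score).** If the $i$th marginal of $P$ has mean $\mu_i(P)$ and variance $\sigma_i^2(P)>0$, then
$$D_i(P,x)=\log\sigma_i^2(P)+\frac{[x_i-\mu_i(P)]^2}{\sigma_i^2(P)}.$$

Write $\mathcal I=\{D_1,\dots,D_n\}$. For $X\sim\mathcal N(\mu,\Sigma)$ with $\Sigma$ positive definite, let $\sigma$ be the vector of marginal standard deviations and $\Phi$ the correlation matrix. The condition number of $\Phi$ is the ratio $c_\Phi=\lambda_{\max}/\lambda_{\min}$ of its extreme eigenvalues. Let $\bar\mu$ and $\overline\Sigma$ be the mean and variance of $\bar X$. For $r_1>0$ and $r_2>1$, define
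$$\mathcal G_x^r=\left\{\mathcal N(\mu,\Sigma):\ \frac{(\bar x-\bar\mu)^2}{\overline\Sigma}\le r_1,\quad c_\Phi\le r_2\left(1-\frac{\sigma_i^2}{\|\sigma\|_2^2}\right)\text{ for all }i\right\}.$$

**Proposition 2** (Bon et al., 2026, Proposition 7). *The mechanism $M(x,\cdot)=\delta_{\bar x}$ is $(\mathcal I,\mathcal G_x^r,r_1+\log r_2,0)$-PP.*

By (2), we may ask how much knowing $x_i$ would improve Receiver's score for predicting $\bar x$. There are only two sources of improvement. The standardised squared error can fall, but by no more than its initial value, which is at most $r_1$. The predictive variance can also fall, but the other $n-1$ records prevent it from falling by more than a factor of $r_2$.

The original proof computes the mean vector and singular covariance matrix of the data-posterior. It extracts their marginals through auxiliary quantities $v_i$ and $v$, bounds $v-v_i^2$ using a specially chosen vector, and then expands the score difference and completes a square. We keep only the eigenvalue bound. The square is supplied by (2), and the special vector is the coefficient vector of a regression residual, whose $i$th entry we never need to calculate.

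### 4.2 Optimality of the Guarantee

Our argument discards one square and bounds one variance ratio. Both steps can be made exact, which gives the following complement.

**Proposition 3.** *The class $\mathcal G_x^r$ is non-empty if and only if $r_2\ge n/(n-1)$. In that case, for every $x$,*
$$\max_{i}\ \max_{Q\in\mathcal G_x^r}\Delta_{D_i}(Q,\bar x,x)=r_1+\log r_2 .$$

Since the release is deterministic, the privacy parameter in Proposition 2 cannot then be lowered, even by allowing a failure probability $\delta<1$.

## 5 Conclusion

We have derived the two principal results on persuasive privacy from the symmetry of Bayes' rule. For the average, this accounts for each term of the guarantee separately and shows that the guarantee is exact. The method relies on the score being logarithmic on the beliefs that arise, and we make no claim for other proper scoring rules.

## Impact Statement

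This work simplifies the verification of existing guarantees. It does not extend their protection to Receivers outside the stated classes of data-priors.

## A Proofs of the Propositions

### A.1 Probabilistic Differential Privacy

*Proof of Proposition 1.* Data-priors with no mass on $x$ impose no PP constraint, and pairs with $x'=x$ impose no PDP constraint. So fix distinct neighbours $x\sim x'$ and let $Q=w\delta_x+(1-w)\delta_{x'}$. The ratio $R=m(x',T)/m(x,T)$ is $\mathbb P_x$-almost surely defined and finite, and (2) gives
$$e^{-\Delta_L(Q,T,x)}=w+(1-w)R. \tag{3}$$
Put $B_w=\{w+(1-w)R<e^{-\varepsilon}\}$. For this pair, PP requires $\mathbb P_x(B_w)\le\delta$ for all $w\in(0,1)$, and PDP requires $\mathbb P_x(B_0)\le\delta$.

An average of two numbers that are at least $e^{-\varepsilon}$ is at least $e^{-\varepsilon}$. Hence $B_w\subset B_0$, and PDP implies PP.

Conversely, each outcome in $B_0$ lies in $B_{1/k}$ for all large $k$, because the inequality is strict. Under PP, Fatou's lemma therefore gives $\mathbb P_x(B_0)\le\liminf_k\mathbb P_x(B_{1/k})\le\delta$. ∎

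### A.2 Private Empirical Average

*Proof of Proposition 2.* Fix $x$, $i$ and $Q\in\mathcal G_x^r$, and let $X\sim Q$. As $n\ge2$ and $\Sigma$ is positive definite, $(X_i,\bar X)$ is a non-degenerate Gaussian pair, so both of its conditional distributions are Gaussian. In particular, $\bar X$ given $X_i=x_i$ has some mean $\nu$ and variance $\tau^2=\operatorname{Var}(\bar X-bX_i)$, where $b$ is the coefficient in the regression of $\bar X$ on $X_i$.

For a Gaussian marginal, $D_i$ is minus twice the log-density, up to the constant $\log 2\pi$. Hence, by (2),
$$\Delta_{D_i}(Q,\bar x,x)=2\log\frac{f(\bar x\mid x_i)}{f(\bar x)}=\frac{(\bar x-\bar\mu)^2}{\overline\Sigma}-\frac{(\bar x-\nu)^2}{\tau^2}+\log\frac{\overline\Sigma}{\tau^2}. \tag{4}$$
The first term is at most $r_1$ and the second is non-positive.

For the third, $\operatorname{Var}(\sum_ja_jX_j)$ is the quadratic form of $\Phi$ at the vector $(a_j\sigma_j)_j$. It therefore lies between $\lambda_{\min}\sum_ja_j^2\sigma_j^2$ and $\lambda_{\max}\sum_ja_j^2\sigma_j^2$. Every coefficient of $\bar X$ is $1/n$, as is every coefficient of $\bar X-bX_i$ except possibly the $i$th. Thus
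$$\frac{\overline\Sigma}{\tau^2}\le\frac{\lambda_{\max}\sum_j\sigma_j^2}{\lambda_{\min}\sum_{j\ne i}\sigma_j^2}=\frac{c_\Phi}{1-\sigma_i^2/\|\sigma\|_2^2}\le r_2 .$$
So $\Delta_{D_i}(Q,\bar x,x)\le r_1+\log r_2$, and $T=\bar x$ with probability one. ∎

### A.3 Optimality of the Guarantee

*Proof of Proposition 3.* We always have $c_\Phi\ge1$, and $\sigma_i^2/\|\sigma\|_2^2\ge1/n$ for some $i$. A non-empty class therefore forces $r_2\ge n/(n-1)$.

Given such an $r_2$ and any $x$, take independent Gaussian coordinates with
$$\mu_1=x_1-\sqrt{r_1r_2},\quad \sigma_1^2=r_2-1,\qquad \mu_j=x_j,\quad\sigma_j^2=\frac1{n-1}\quad(j\ge2).$$
Then $\|\sigma\|_2^2=r_2$ and $\sigma_1^2$ is a largest variance, so
$$r_2\left(1-\frac{\sigma_i^2}{\|\sigma\|_2^2}\right)=r_2-\sigma_i^2\ge1=c_\Phi\qquad\text{for all }i.$$
Further, $\overline\Sigma=r_2/n^2$ and $(\bar x-\bar\mu)^2/\overline\Sigma=r_1$. This data-prior thus belongs to $\mathcal G_x^r$. For $i=1$ we have $\nu=\bar x$ and $\tau^2=1/n^2$, so (4) equals $r_1+\log r_2$. Proposition 2 gives the matching upper bound. ∎
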